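# Non-vanishing implies abundance for the moduli part of a basic slc-trivial fibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujino, Fujisawa and Liu proved that a numerically trivial moduli part of a basic slc-trivial fibration is torsion. In the same generality, we prove that a moduli part numerically equivalent to an effective divisor is abundant, and that one numerically equivalent to a semi-ample divisor is semi-ample. Such hypotheses are necessary: we show that Fujino's b-semi-ampleness conjecture for basic slc-trivial fibrations is false, already for a family of genus two curves over a surface. We also prove the conjecture when the boundary is effective on the generic fibre, which may be reducible.

## 1. Introduction

We work over $\mathbb C$. A *basic slc-trivial fibration* [Fu] is a projective surjective morphism $f\colon (X,B)\to Y$ from a simple normal crossing (snc) pair with rational coefficients to a normal irreducible variety, such that:

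- every stratum of $X$ dominates $Y$, and $f_*\mathcal O_X=\mathcal O_Y$;
- $B=B^{\le1}$ over the generic point of $Y$;
- $K_X+B\sim_{\mathbb Q}f^*D$ for a $\mathbb Q$-Cartier divisor $D$;
- $\operatorname{rank}f_*\mathcal O_X(\lceil -B^{<1}\rceil)=1$.

The variety $X$ may be reducible, and $B$ may have negative coefficients.

The discriminant is $B_Y=\sum_P(1-b_P)P$. Here $b_P$ is the log canonical threshold of $f^*P$ over the generic point of $P$, computed on the normalization of $(X,B)$. The moduli part is $M_Y=D-K_Y-B_Y$. The moduli parts on all birational models of $Y$ form a b-divisor $\mathbf M$. Fujino proved that $\mathbf M$ descends to some model $Y'$, and that $\mathbf M_{Y'}$ is nef if $Y$ is complete [Fu, Theorem 1.2].

**Conjecture** ([Fu, Conjecture 1.4], [FFL, Conjecture 1.2]). *$\mathbf M$ is b-semi-ample.*

### Previous results

A nef divisor is *abundant* if its Iitaka dimension $\kappa$ equals its numerical dimension $\nu$.

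1. For any basic slc-trivial fibration over a complete base, $\mathbf M_{Y'}\equiv0$ implies $\mathbf M_{Y'}\sim_{\mathbb Q}0$. Hence the conjecture holds over curves. This is due to Fujino–Fujisawa–Liu [FFL, Theorem 1.3], extending Ambro [Am] and Floris [Fl].
2. Suppose that $X$ is normal and $B$ is **effective** over the generic point. Abundance was proved by Ambro [Am] and Fujino–Gongyo [FG], and refined by Hu [Hu]. Bakker–Filipazzi–Mauri–Tsimerman then proved b-semi-ampleness [BFMT, Theorem 1.5]. Hu–Liu–Shen gave a second proof [HLS].
3. The Hodge bundle of a Calabi–Yau variation is semi-ample if it is *integrable* and has *torsion combinatorial monodromy* [BFMT, Theorem 1.6]. Examples in [BFMT] show that both conditions are needed for abstract variations.

To my knowledge, (1) has remained the strongest result towards the conjecture for arbitrary basic slc-trivial fibrations.

### New results

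**Theorem A.** *Let $f\colon(X,B)\to Y$ be a basic slc-trivial fibration with $Y$ complete. Let $Y'$ be a model to which $\mathbf M$ descends, and put $M=\mathbf M_{Y'}$.*

1. *If $M$ is numerically equivalent to an effective $\mathbb Q$-Cartier divisor, then $\kappa(M)=\nu(M)$.*
2. *If $M$ is numerically equivalent to a semi-ample $\mathbb Q$-divisor, then $M$ is semi-ample.*

*Both statements also hold for $g^*M$, for every morphism $g\colon Z\to Y'$ from a normal complete irreducible variety.*

In particular, $\kappa(M)\in\{-\infty,\nu(M)\}$. The main theorem of [FFL] is the case $M\equiv0$ of either statement.

**Theorem B.** *Let $f\colon(X,B)\to Y$ be a basic slc-trivial fibration.*

1. *Suppose that some minimal stratum of the geometric generic fibre, with the sub-boundary given by adjunction, is crepant birational to a projective pair with effective boundary. Then $\mathbf M$ is b-semi-ample. In particular, the conjecture holds if $B$ is effective over the generic point of $Y$.*
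2. *In the setting of Theorem A, $M$ is semi-ample if and only if both of the following hold:*
   - *(i) every pull-back of $M$ to a smooth projective variety is numerically equivalent to an effective $\mathbb Q$-divisor;*
   - *(ii) every numerically trivial pull-back of $M$ to a projective nodal curve is torsion.*

**Theorem C.** *The conjecture is false. There are basic slc-trivial fibrations of each of the following kinds, with $X$ smooth and irreducible, $B\le 0$ on the generic fibre, and $Y$ a smooth projective surface to which $\mathbf M$ descends.*

1. *The general fibre is a curve of genus two, $\nu(M_Y)=1$, and $M_Y$ is not numerically equivalent to an effective $\mathbb Q$-divisor.*
2. *The general fibre is a product of three curves of genus two, and $M_Y$ is nef and big but not semi-ample.*

So the hypothesis of Theorem A(1) cannot be removed, and its conclusion cannot be strengthened to semi-ampleness. By [FFL], the dimension of the base in Theorem C is the smallest possible. The examples also show that effectivity cannot be dropped from [BFMT, Theorem 1.5].

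Theorem B uses the semi-ampleness theorems of [BFMT]. Theorems A and C do not.

### Method and credits

We realize $M$ as the top Hodge bundle of a pure variation. An integration by parts shows that any section is flat along the null foliation of the curvature. A monodromy argument then shows that the leaves are algebraic.

The latter step is of Ax–Schanuel type. Its use of a monodromy-invariant stabilizer is inspired by [BT] and [BCFN], although we give a direct proof. Passing to a minimal stratum is an idea of [FG], and the twist in §4 is a variant of van Geemen's [vG]. Statements analogous to Theorem A appear in [CKP] for adjoint bundles and in [To] for conormal bundles of foliations.

Theorem C realizes classical line bundles on a Hilbert modular surface as moduli parts. The Prym map behind it was studied in [AP].

## 2. Hodge line bundles

A *CY variation* is a polarized pure variation of $\mathbb Q$-Hodge structure that admits an integral structure and whose top nonzero Hodge filtration piece has rank one.

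Let $Y$ be a smooth projective irreducible variety of dimension $n$, let $\Sigma$ be an snc divisor, and put $U=Y\setminus\Sigma$. Let $\mathbb V$ be a CY variation on $U$ with unipotent local monodromy, with flat bundle $(\mathcal V,\nabla)$. The top Hodge piece extends to a line subbundle $L$ of the Deligne extension of $\mathcal V$. We call such an $L$ a *Hodge line bundle*. Positive powers of Hodge line bundles are Hodge line bundles.

Choose sections $t_i$ defining the components of $\Sigma$, and smooth metrics with $\|t_i\|^2<e^{-1}$. Put
$$\rho=\sum_i\log(-\log\|t_i\|^2)\ge0 .$$
Fix a Kähler form $\alpha$ on $Y$ and a Kähler form $\alpha_P\ge\alpha$ of Poincaré type on $U$. Then $\rho$ is an exhaustion function on $U$. The forms $d\rho$ and $\partial\bar\partial\rho$ are bounded with respect to $\alpha_P$, and
$$\int_U(1+\rho)\,\alpha_P^n<\infty. \tag{2.1}$$

For a local generator $e$ of $L$, let $\theta=-i\partial\bar\partial\log\|e\|^2$ be the curvature of the Hodge metric on $U$. We use the following standard facts.

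**(H1) Curvature** [Gr, §5]. We have $\theta\ge0$ and $\ker\theta=\{v:\nabla_ve\in L\}$. For $v\in\ker\theta$,
$$\nabla_ve=(\partial_v\log\|e\|^2)\,e,$$
because the metric on $L$ is the restriction of a flat Hermitian form. These statements persist after tensoring with a unitary flat line bundle.

**(H2) Growth** [Sch, §3], [CKS, §5]. We have $\theta\le C\alpha_P$. Locally on $Y$, a generator $e$ satisfies
$$\big|\log\|e\|\big|\le C(1+\rho). \tag{2.2}$$
A Hermitian holomorphic line bundle on $U$ has at most one extension to $Y$ satisfying (2.2). Indeed, the ratio of two such generators and its inverse grow at most like powers of logarithms, so both extend holomorphically.

**(H3) Chern forms** [Ko, §5]. The bundle $L$ is nef and $L^n=\int_U(\theta/2\pi)^n$. Applying this to general complete intersections shows that $\nu(L)$ is the maximal rank of $\theta$.

**(H4) Monodromy** [De2, §4.2], [Sch, §7], [An, Theorem 1]. Consider a polarized integral variation on a smooth quasi-projective variety.

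- The identity component of its algebraic monodromy group is semisimple.
- The Lie algebra of that group is a subvariation of the endomorphism variation.
- Every complex local subsystem of rank one has finite monodromy.
- The monodromy-invariant part is a constant subvariation.

**(H5) Restriction.** Let $g\colon Z\to Y$ be a morphism from a smooth projective irreducible variety. After replacing $Z$ by a birational model, $g^*L$ is a Hodge line bundle.

We recall why (H5) holds. If $g(Z)\not\subset\Sigma$, it is functoriality of the Deligne extension for unipotent monodromy. Otherwise, by induction on $n$, it suffices to treat the inclusion of a component $\Sigma_1$ of $\Sigma$. Let $W$ be the monodromy weight filtration on the restriction of the Deligne extension to $\Sigma_1$. Each $\mathrm{Gr}^W_k$, with the induced Hodge filtration, is the canonical extension of a polarizable integral variation with unipotent local monodromy on the open stratum. Moreover, all $\mathrm{Gr}_F^p\mathrm{Gr}^W_k$ are locally free. See [Sch], [CKS] and [FF, §5]. Hence $L|_{\Sigma_1}$ is the top Hodge piece of one of these variations.

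**Lemma 2.1.** *A numerically trivial Hodge line bundle is torsion.*

*Proof.* By (H3), $\theta=0$. By (H1), $L|_U$ is a flat subbundle, and $L$ is its Deligne extension. Its monodromy is finite by (H4). Its local monodromies are unipotent, hence trivial. So $L$ is torsion. ∎

## 3. Abundance for Hodge line bundles

**Theorem 3.1.** *Let $L$ be a Hodge line bundle on $Y$, and put $r=\nu(L)$.*

1. *If $L$ is numerically equivalent to an effective $\mathbb Q$-divisor, then $\kappa(L)=r$. Moreover, through a general point of $Y$ passes a subvariety of dimension $n-r$ on which $\theta$ vanishes.*
2. *If $L$ is numerically equivalent to a semi-ample $\mathbb Q$-divisor, then $L$ is semi-ample.*

### 3.1. Sections are flat along the null foliation

**Lemma 3.2.** *Let $P$ be a unitary flat line bundle on $Y$, and let $0\ne s\in H^0(Y,L\otimes P)$. Let $U_0\subset U$ be the dense Zariski open set where $s\neq0$ and $\theta$ has rank $r$. Regard $s$ as a section of the flat bundle $\mathcal V\otimes P$. Then $\ker\nabla s=\ker\theta$ on $U_0$, and*
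$$s(x)\notin\{\nabla_vs: v\in T_xU_0\}\qquad\text{for all }x\in U_0. \tag{3.1}$$

*Proof.* If $r=n$, this follows from (H1). Assume $r<n$, and put
$$\Xi=\theta^r\wedge\alpha^{n-r-1}.$$
This is a closed positive $(n-1,n-1)$-form on $U$. It is bounded with respect to $\alpha_P$, and $\theta\wedge\Xi=0$.

Put $w=\log(1+\|s\|^2)$. This function is smooth on $U$, and $0\le w\le C(1+\rho)$ by (2.2). Where $s\ne0$, put $u=\log\|s\|^2$. Since $i\partial\bar\partial u=-\theta$, we have
$$i\partial\bar\partial w\wedge\Xi=\frac{e^u}{(1+e^u)^2}\,i\partial u\wedge\bar\partial u\wedge\Xi\ \ge 0 .$$
By continuity, $i\partial\bar\partial w\wedge\Xi\ge0$ on all of $U$.

Choose a smooth non-increasing function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The functions $\chi_R=\chi(\rho-R)$ have compact support in $U$. The forms $\partial\bar\partial\chi_R$ are bounded with respect to $\alpha_P$, uniformly in $R$. Stokes' theorem gives
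$$0\le\int_U\chi_R\,i\partial\bar\partial w\wedge\Xi=\int_Uw\,i\partial\bar\partial\chi_R\wedge\Xi\le C'\int_{\{\rho\ge R\}}(1+\rho)\,\alpha_P^n .$$
By (2.1), the right side tends to $0$ as $R\to\infty$. Hence $i\partial u\wedge\bar\partial u\wedge\Xi=0$ on $U_0$.

At a point of $U_0$, diagonalize $\theta$ in an $\alpha$-orthonormal basis. Then $i\partial u\wedge\bar\partial u\wedge\Xi$ is a positive multiple of $\|\partial u|_{\ker\theta}\|^2\alpha^n$. So $\partial u$ vanishes on $\ker\theta$, and (H1) gives $\ker\theta\subset\ker\nabla s$. The reverse inclusion also follows from (H1).

Finally, if $\nabla_vs=s(x)$, then $v\in\ker\theta$ by (H1). So $s(x)=\nabla_vs=0$, a contradiction. ∎

### 3.2. The leaves are algebraic

**Proposition 3.3.** *Let $\mathbb V$ be a CY variation on a smooth irreducible quasi-projective variety $W$, with top Hodge piece $L$. Let $P$ be a unitary flat line bundle, and give $\mathcal V\otimes P$ its algebraic structure with regular singularities. Let $s$ be an algebraic section of $L\otimes P$ satisfying (3.1) at every point of $W$.*

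*Suppose that $s$ is flat along a connected locally closed complex submanifold $\Lambda$ that is Zariski dense in $W$. Then $\nabla s=0$.*

*Proof.* By the identity theorem, every nonempty open subset of $\Lambda$ is Zariski dense. We may therefore shrink $\Lambda$, shrink $W$ to a Zariski open subset, and pass to a connected finite étale cover. So we assume that $W$ is affine, that $\nabla s$ has constant rank, and that the complex algebraic monodromy group $G_0$ of $\mathbb V$ is connected.

Let $H$ be a fibre of $\mathbb V_{\mathbb C}$, and put $G=\mathbb C^*\cdot G_0\subset GL(H)$. Its Lie algebra is $\mathfrak g=\mathbb C\cdot\mathrm{id}\oplus\mathfrak g_0$, with $\mathfrak g_0$ semisimple. The monodromy of $\mathcal V\otimes P$ lies in $G$.

On the universal cover, $s$ becomes an equivariant holomorphic map $\varphi\colon\widetilde W\to H$ of constant rank. Condition (3.1) says that
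$$\varphi(x)\notin\operatorname{im}d\varphi_x\qquad\text{for all }x\in\widetilde W. \tag{3.2}$$
Define
$$\mathfrak h=\{\xi\in\mathfrak g:\ \xi\varphi(x)\in\operatorname{im}d\varphi_x\ \text{ for all }x\in\widetilde W\}.$$

**Step 1. We have $\mathfrak h\,\varphi(x)=0$ for all $x$.**

By equivariance, the subspace $\mathfrak h$ is stable under conjugation by the monodromy group, hence by $G_0$. The adjoint representation $\mathfrak g_0$ has no trivial summand, so $\mathfrak h$ is the direct sum of its intersections with $\mathbb C\cdot\mathrm{id}$ and $\mathfrak g_0$. By (3.2), $\mathrm{id}\notin\mathfrak h$. Thus $\mathfrak h$ is an ideal of $\mathfrak g_0$.

Fix $x$, and put $e=\varphi(x)$. This vector spans the top Hodge piece at $x$. By (H4), the Hodge structure at $x$ gives a grading $\mathfrak g_0=\bigoplus_k\mathfrak g_0^{k,-k}$. The grading is given by a derivation, which is inner, so the ideal $\mathfrak h$ is graded. The algebra $\mathfrak g_0$ is also defined over $\mathbb R$ and preserves the polarization. Hence the adjoint $\xi^*$ of $\xi\in\mathfrak g_0^{k,-k}$ for the Hodge metric lies in $\mathfrak g_0^{-k,k}$.

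Suppose that $\xi\in\mathfrak h^{k,-k}$ and $\xi e\ne0$. Then $k\le0$.

- If $k=0$, then $\xi e$ is a nonzero multiple of $e$.
- If $k<0$, then $\xi^*e=0$. So $[\xi^*,\xi]e=\xi^*\xi e$ is a multiple of $e$. It is nonzero because $\langle\xi^*\xi e,e\rangle=\|\xi e\|^2$. Also $[\xi^*,\xi]\in\mathfrak h$.

In both cases $e\in\mathfrak he\subset\operatorname{im}d\varphi_x$. This contradicts (3.2).

**Step 2. An algebraic family of frames.**

Let $\pi\colon\mathcal P\to W$ be the principal $G$-bundle of frames $p\colon H\to(\mathcal V\otimes P)_x$ that are $G$-translates of our flat trivialization. It is algebraic. Indeed, $G$ is the stabilizer of a line in a tensor construction on $H$, and flat subbundles of regular singular connections are algebraic [De1].

Define an algebraic map
$$\Psi\colon\mathcal P\to H,\qquad\Psi(p)=p^{-1}\big(s(\pi(p))\big).$$
Let $\sigma_p$ be the germ of horizontal section through $p$. The map $\Psi\circ\sigma_p$ has constant rank, so its image is a pointed germ of submanifold $S_p$ at $\Psi(p)$. All these germs have the same dimension, and $S_{pg}=g^{-1}S_p$ for $g\in G$.

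Choose a small neighbourhood $\Delta$ of a point of $\Lambda$, and lift it to $\widetilde W$. This gives a horizontal section $\sigma$ over $\Delta$ with $\varphi=\Psi\circ\sigma$. We may assume that $\varphi$ is a submersion of $\Delta$ onto a submanifold $S\subset H$, and that $\Lambda\subset\Delta$. Then $\varphi(\Lambda)$ is a single point $e_0$. Put
$$\mathcal Z=\{p\in\mathcal P: S_p=(S,e_0)\}.$$
This set contains $\sigma(\Lambda)$.

We claim that $\mathcal Z$ is Zariski closed. A point $p\in\Psi^{-1}(e_0)$ lies in $\mathcal Z$ exactly when $F\circ\Psi\circ\sigma_p=0$ for all holomorphic germs $F$ vanishing on $(S,e_0)$. Equivalently,
$$(\tilde v_1\cdots\tilde v_k)(F\circ\Psi)(p)=0$$
for all such $F$, all $k\geq 0$, and all horizontal lifts $\tilde v_i$ of algebraic vector fields on $W$. On $\Psi^{-1}(e_0)$, this expression is unchanged when $F$ is replaced by its Taylor polynomial of degree $k$ at $e_0$. So each condition is algebraic, which proves the claim.

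**Step 3. Conclusion.**

Since $\Lambda$ is Zariski dense, $\mathcal Z\to W$ is dominant. By generic smoothness, it has a local holomorphic section near every point of a dense Zariski open subset of $W$. Choose such a point $x_1\in\Lambda$, and write the section as $x\mapsto\sigma(x)a(x)$ with $a(x)\in G$. Then $a(x)(S,e_0)=(S,\varphi(x))$.

Put $g(x)=a(x)a(x_1)^{-1}$. Since $\varphi(x_1)=e_0$, we get
$$g(x_1)=1,\qquad g(x)(S,e_0)=(S,\varphi(x)). \tag{3.3}$$

Let $F_j$ be equations for $S$, with independent differentials, on a neighbourhood of $e_0$. Choose a connected neighbourhood $S'$ of $e_0$ in $S$ such that $g(x)S'$ stays in their domain for all $x$ near $x_1$. For each such $x$, the function $z\mapsto F_j(g(x)z)$ on $S'$ vanishes near $e_0$ by (3.3). It therefore vanishes on $S'$.

Let $v\in T_{x_1}W$, and put $\xi=dg_{x_1}(v)\in\mathfrak g$. Differentiating in $x$ gives $\xi z\in T_zS$ for all $z\in S'$. Thus $\xi\varphi$ lies in the holomorphic subbundle $\operatorname{im}d\varphi$ on a nonempty open subset of $\widetilde W$, hence everywhere. So $\xi\in\mathfrak h$.

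Differentiating $g(x)e_0=\varphi(x)$ and using Step 1 gives $d\varphi_{x_1}(v)=\xi e_0=0$. Since $v$ is arbitrary and $\varphi$ has constant rank, $d\varphi=0$. ∎

### 3.3. Proof of Theorem 3.1(1)

If $r=n$, then $L$ is nef and big. Assume $r<n$. After replacing $L$ by a power, there are $P\in\operatorname{Pic}^0(Y)$ and $0\ne s\in H^0(Y,L\otimes P)$. Give $P$ its unitary flat structure.

By Lemma 3.2, $\mathcal F=\ker\theta=\ker\nabla s$ is an algebraic subbundle of $TU_0$ of rank $n-r$. It is a foliation, whose local leaves are the level sets of $s$ in a flat frame.

Let $\Lambda$ be a connected local leaf, and let $W$ be the smooth locus of its Zariski closure in $U_0$. Condition (3.1) is inherited by $W$. Proposition 3.3 gives $TW\subset\mathcal F$, so $\dim W=\dim\Lambda$. Thus the leaves of $\mathcal F$ are algebraic.

Their closures are therefore the general fibres of a rational map; see [AD, Lemma 3.2]. After blowing up $Y$, we obtain a morphism $g\colon Y\to Z$ with connected fibres onto a smooth projective variety of dimension $r$, such that $\theta$ vanishes on a general fibre $F$. This proves the second assertion.

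By (H3) and Lemma 2.1, $L|_F$ is torsion. By countability and semicontinuity, one fixed power of $L$ has a nonzero section on the generic fibre. That section has no zeros there, since $L|_F\equiv 0$. Hence $L$ is $\mathbb Q$-linearly equivalent to a $g$-vertical divisor.

By flattening, there is a birational model $g_1\colon Y_1\to Z_1$ of $g$ that is equidimensional, with $Y_1$ normal and dominating $Y$, and $Z_1$ smooth and projective. The pull-back of $L$ is $\mathbb Q$-linearly equivalent to a vertical $\mathbb Q$-Cartier divisor $D_1$.

Let $N$ be the largest $\mathbb Q$-divisor on $Z_1$ with $g_1^*N\le D_1$, and put $E=D_1-g_1^*N$. Then $E$ is effective and $g_1$-nef, and each of its components dominates a divisor of $Z_1$. For every prime divisor $Q\subset Z_1$, the support of $E$ omits a component of $g_1^{-1}(Q)$. Cut down by general hyperplanes to a surface fibred over a curve. Zariski's lemma then gives $E=0$.

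So the pull-back of $L$ is $\mathbb Q$-linearly equivalent to $g_1^*N$. The divisor $N$ is nef, and $\nu(N)=\nu(L)=r=\dim Z_1$. Hence $N$ is big and $\kappa(L)=r$. ∎

### 3.4. Proof of Theorem 3.1(2)

Write $L\equiv g^*A$, where $g\colon Y\to Z$ satisfies $g_*\mathcal O_Y=\mathcal O_Z$ and $A$ is an ample $\mathbb Q$-divisor. For sufficiently divisible $m$, the bundle $P=m(L-g^*A)$ lies in $\operatorname{Pic}^0(Y)$. Let $\chi\colon H_1(Y,\mathbb Z)\to U(1)$ be its character.

Let $F$ be any fibre of $g$, with its reduced structure. Let $\widetilde F$ be the disjoint union of projective resolutions of its components. The pull-back of $L$ to $\widetilde F$ is numerically trivial. By (H5) and Lemma 2.1, it is torsion. Hence $\chi$ has finite order on the image of $H_1(\widetilde F,\mathbb Z)$.

By [De3, Proposition 8.2.7], the maps from $H^1(Y,\mathbb Q)$ to $H^1(F,\mathbb Q)$ and to $H^1(\widetilde F,\mathbb Q)$ have the same kernel. Dually, $H_1(F,\mathbb Q)$ and $H_1(\widetilde F,\mathbb Q)$ have the same image in $H_1(Y,\mathbb Q)$. So a power of $\chi$ is trivial on $F$.

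The fibre $F$ is a deformation retract of a neighbourhood, and $g$ is proper. So that power of $P$ is trivial on the preimage of an analytic neighbourhood of $g(F)$. Since $Z$ is compact, a single power $kP$ works for all fibres. Thus $kP=g^*P_0$, where $P_0=g_*(kP)$ is a numerically trivial line bundle. Therefore
$$L\sim_{\mathbb Q}g^*\Big(A+\frac1{mk}P_0\Big),$$
and the divisor in parentheses is ample. ∎

## 4. The moduli part is a Hodge line bundle

We use two standard reductions.

First, $\kappa$, $\nu$ and semi-ampleness are unchanged by pull-back along a surjective morphism of normal complete varieties.

Second, $\mathbf M$ commutes with generically finite base change; see [Fu, §§4, 8]. Indeed, if a divisorial valuation $P_1$ lies over $P$ with ramification index $e$, then $b_{P_1}=e\,b_P$. This is the log pull-back formula for $K_Y+B_Y$.

Let $Y$ be complete. Let $b$ be the least positive integer such that $b(K_X+B)\sim0$ on the generic fibre. After changing $D$ in its $\mathbb Q$-linear equivalence class, there is a rational section $\Omega$ of $\omega_{X/Y}^{\otimes b}$ with
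$$\tfrac1b\operatorname{div}\Omega=-B+f^*(B_Y+M_Y). \tag{4.1}$$

We recall the preparation of [Fu, §§6–7], summarized in [FFL, §5, Steps 1 and 4]. It consists of a generically finite base change, which may be taken to factor through any given one, and of modifications of $X$ that preserve the generic fibre. Afterwards the following hold.

**(P1)** $Y$ is smooth and projective, $C=(B^h)^{=1}$ is Cartier, and all strata of $(X,C)$ dominate $Y$. There is an snc model $h\colon V\to Y$ of the cyclic cover obtained by extracting a $b$-th root $\eta$ of $\Omega$. Let $B_V$ be the crepant pull-back of $B$, and put $T=(B_V^h)^{=1}$. Near the generic points of the strata of $(X,C)$, the map $V\to X$ is an étale $\mu_b$-torsor. The strata of $(V,T)$ are the closures of the points above these generic points.

**(P2)** All strata of $(V,T)$ are smooth over the complement $U$ of an snc divisor, and their cohomology has unipotent local monodromy. Put $d=\dim X-\dim Y$. The spaces $H^d_c(V_y\setminus T_y,\mathbb Q)^*$ form an admissible graded-polarizable variation of mixed Hodge structure $\mathbb M$ on $U$, with unipotent local monodromy. Serre duality identifies the canonical extension of $F^0\mathbb M$ with
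$$\mathcal E=h_*\omega_{V/Y}(T).$$
See [FF, Theorem 7.1].

**(P3)** The divisor $M_Y$ is integral. The group $\mu_b$ acts on $\mathcal E$ by pull-back of forms, and $\mathcal O_Y(M_Y)\cdot\eta$ is one of its eigensheaves [Fu, Proposition 6.3 and its proof]. The rank condition is used here.

Let $S$ be a minimal stratum of $(X,C)$. Put $f_S=f|_S$ and $B_S=(B-C)|_S$. The iterated residue $\Omega_S$ of $\Omega$ is a nonzero rational section of $\omega_{S/Y}^{\otimes b}$, defined up to sign. By (4.1),
$$\tfrac1b\operatorname{div}\Omega_S=-B_S+f_S^*(B_Y+M_Y). \tag{4.2}$$

**Proposition 4.1.** *In this situation, $\mathcal O_Y(M_Y)$ is a Hodge line bundle. The variation can be chosen so that the squared Hodge norm of the rational section $1$ is a constant multiple of*
$$I(y)=\int_{S_y}|\Omega_S|^{2/b}.$$

*Proof.* Put $q=\dim S-\dim Y$. Let $\widetilde S$ be the union of the strata of $(V,T)$ above $S$. These strata are minimal, hence pairwise disjoint. The spaces $H^q(\widetilde S_y,\mathbb Q)(q)$ form a polarizable pure variation $\mathbb H$ of weight $-q$. It has an integral structure and unipotent local monodromy. We have $F^1\mathbb H=0$ and $F^0\mathbb H_y=H^0(\widetilde S_y,\omega_{\widetilde S_y})$.

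*The residue morphism.* Choose a chain of strata from $S$ to a component of $X$, each of codimension one in the next. By (P1), it lifts uniquely to a chain $S_q\subset\dots\subset S_d$ of strata of $(V,T)$ starting at any given component $S_q$ of $\widetilde S$. Let $S_i^\circ$ be $S_i$ minus all smaller strata.

The set $S_d^\circ$ is open in $V\setminus T$. The dual of extension by zero, followed by the residue maps, gives flat families of morphisms of mixed Hodge structures
$$H^d_c(V_y\setminus T_y)^*\to H^d(S^\circ_{d,y})(d)\to H^{d-1}(S^\circ_{d-1,y})(d-1)\to\dots\to H^q(S_{q,y})(q).$$
On $F^0$, the first map is Serre dual to the map on $H^d$ induced by the inclusion
$$\mathcal O_{S_d}\big(-(S_d\setminus S_d^\circ)\big)\subset\mathcal O_V(-T).$$
So it is restriction of forms to $S_d$. The other maps are Poincaré residues.

Taking all components of $\widetilde S$ together, we obtain a morphism $\operatorname{Res}\colon\mathbb M\to\mathbb H$. On $F^0$ it is $\mu_b$-equivariant, because all the chains come from one chain on $X$. The form $\operatorname{Res}\eta$ is a $b$-th root of the pull-back of $\pm\Omega_S$. In particular, it is nonzero.

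*Extension over the boundary.* Let $\mathbb I\subset\mathbb H$ be the image of $\operatorname{Res}$. Write $\bar F^0$ for canonically extended Hodge bundles. By strictness, $\mathrm{Gr}^W_{-q}\mathbb M\to\mathbb I$ is surjective. It splits because polarizable variations form a semisimple category. By admissibility, $\bar F^0W_{-q}\mathbb M\to\bar F^0\mathrm{Gr}^W_{-q}\mathbb M$ is surjective. Hence
$$\operatorname{Res}\colon\mathcal E\to\bar F^0\mathbb I$$
is surjective on all of $Y$.

Let $\gamma$ generate $\mu_b$, and write $\gamma^*\eta=\zeta\eta$. The graph of the birational action of $\gamma$ on $\widetilde S$ defines an endomorphism $\gamma^*$ of the variation $\mathbb H$. On $F^0$, it is pull-back of forms. By surjectivity and equivariance, $\bar F^0\mathbb I$ is the direct sum of the images of the eigensheaves of $\mathcal E$. By (P3), its $\zeta$-eigensheaf is the direct summand
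$$\mathcal O_Y(M_Y)\cdot\operatorname{Res}\eta\simeq\mathcal O_Y(M_Y). \tag{4.3}$$

*Passing to a CY variation.* Let $\mathbb K\subset\mathbb C$ be a non-real cyclotomic field containing $\zeta$. Decompose $\mathbb K\otimes_{\mathbb Q}\mathbb C$ into lines indexed by the embeddings of $\mathbb K$. Assign type $(2,-2)$ to the given embedding, type $(-2,2)$ to its conjugate, and type $(0,0)$ to the others. This defines a Hodge structure on $\mathbb K$, polarized by $\operatorname{Tr}(x\bar y)$. Multiplication by $\zeta$ is an endomorphism of it. Put
$$\mathbb V=(\mathbb I\otimes_{\mathbb Q}\mathbb K)\cap\ker(\gamma^*\otimes1-1\otimes\zeta)\subset\mathbb H\otimes_{\mathbb Q}\mathbb K .$$
This is a polarized rational variation with an integral structure and unipotent local monodromy. It has $F^3=0$, and its $F^2$ is the $\zeta$-eigenbundle of $F^0\mathbb I$. So $\mathbb V$ is a CY variation with Hodge line bundle (4.3).

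Up to a constant, the squared norm of $\operatorname{Res}\eta$ is
$$\int_{\widetilde S_y}|\operatorname{Res}\eta|^2=b\,I(y).\qquad∎$$

**Proof of Theorem A.** By Proposition 4.1, there is a generically finite surjection $Y_1\to Y'$ such that the pull-back of $M$ is $\mathbb Q$-linearly equivalent to a Hodge line bundle. Given $g\colon Z\to Y'$, choose a smooth projective variety $Z_1$ surjecting onto $Z$ such that $Z_1\to Y'$ lifts to $Y_1$. By (H5), we may assume that the Hodge line bundle pulls back to a Hodge line bundle on $Z_1$. Both hypotheses pull back to $Z_1$. Theorem 3.1 applies there, and its conclusions descend to $Z$. ∎

## 5. Proof of Theorem B

### Part (1)

We use [BFMT, Theorem 1.5]: the moduli b-divisor of an lc-trivial fibration with normal total space is b-semi-ample if the boundary is effective over the generic point.

By [Fu, Lemma 4.12], we may assume that $Y$ is complete. After a generically finite base change, the given stratum and its effective crepant model are defined over $\mathbb C(Y)$. We obtain a stratum $S$ with geometrically connected generic fibre, and $K_S+B_S\sim_{\mathbb Q}f_S^*D$.

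Extend the effective model to a normal variety projective over $Y$, and give it the crepant transform of $B_S$. This is possible because $K_S+B_S$ is $\mathbb Q$-linearly trivial over $Y$. The quoted theorem shows that the moduli b-divisor $\mathbf M^S$ of $(S,B_S)\to Y$ is b-semi-ample.

After a further base change, both $\mathbf M$ and $\mathbf M^S$ descend to $Y$, and (P1)–(P3) hold. It now suffices to show that $(X,B)\to Y$ and $(S,B_S)\to Y$ have the same discriminant.

Let $P\subset Y$ be a prime divisor. Let $\beta$ and $\beta_S$ be its coefficients in the two discriminants, and let $\mu$ be its coefficient in $M_Y$. Take a small coordinate polydisc $\Delta$ around a general point of $P$, with $P=\{y_1=0\}$. With $d\lambda$ the Lebesgue measure, consider
$$J(t)=\int_\Delta|y_1|^{-2t}I(y)\,d\lambda(y).$$
By Proposition 4.1 and (2.2), $I(y)|y_1|^{-2\mu}$ is bounded above and below by constant multiples of powers of $-\log|y_1|$. So $J(t)$ converges for $t<1+\mu$ and diverges for $t>1+\mu$.

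On the other hand, by Fubini's theorem, $J(t)$ is a constant multiple of
$$\int_{f_S^{-1}(\Delta)}|y_1|^{-2t}\,\big|\Omega_S\otimes f_S^*(dy_1\wedge\dots\wedge dy_n)^{\otimes b}\big|^{2/b}.$$
By (4.2), this converges exactly when $(S,B_S+(t-\beta-\mu)f_S^*P)$ is sub-klt over $\Delta$. The pair $(S,B_S)$ is sub-klt over the generic point of $Y$, so this condition is
$$t-\beta-\mu<1-\beta_S .$$
Comparing the two thresholds gives $\beta=\beta_S$. ∎

### Part (2)

Necessity is clear. For sufficiency, note that (i) and (ii) are preserved by pull-back. By Proposition 4.1, we may assume that $M=L$ is a Hodge line bundle on $Y$.

By [BFMT, Theorem 1.6], it suffices to show that $L$ has torsion combinatorial monodromy and is integrable. The first condition is (ii).

We recall the second condition; see also [HLS, §2.1]. Let $g\colon Z\to Y$ be a morphism from a smooth projective variety, mapping the complement of an snc divisor into one open stratum of $(Y,\Sigma)$. The limit mixed Hodge structures determine a CY variation $\mathbb V_Z$ on that complement. Its Hodge line bundle is $g^*L$, and no proper subvariation contains its top piece. Integrability requires $g^*L$ to be big whenever the period map of $\mathbb V_Z$ is generically immersive.

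Suppose that $g^*L$ is not big. By (i) and Theorem 3.1(1), a very general point $z\in Z$ lies on a smooth positive-dimensional locally closed subvariety $W$ along which the top piece is flat. By (H4), after a finite étale cover of $W$, the top piece lies in a constant rational subvariation of $\mathbb V_Z|_W$.

At a very general point, the smallest rational Hodge substructure containing the top piece is monodromy invariant and defines a subvariation of $\mathbb V_Z$. It is therefore the whole fibre. So the constant subvariation is all of $\mathbb V_Z|_W$, and the period map is constant on $W$. Thus the period map is not generically immersive. This proves integrability. ∎

## 6. Proof of Theorem C

### Step 1. A family of curves

Let $C$ be a smooth projective curve of genus two, and let $N$ be a line bundle of order five. For $j\not\equiv0\pmod5$, Riemann–Roch gives $h^0(\omega_C\otimes N^j)=1$. Let $s_j$ be a generator, with divisor $D_j$. Put
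$$q_j=s_js_{-j}\in H^0(\omega_C^2).$$

Take $C_0\colon y^2=x^5+1$, with the points $p=(0,1)$, $\bar p=(0,-1)$ and $\infty$. Since $\operatorname{div}(y-1)=5p-5\infty$, the bundle $N_0=\mathcal O(p-\infty)$ has order five. From $K_{C_0}\sim2\infty\sim p+\bar p$ we get
$$D_1=p+\infty,\qquad D_{-1}=\bar p+\infty,\qquad D_2=2p,\qquad D_{-2}=2\bar p .$$
So $q_1$ and $q_2$ have different divisors and are linearly independent.

In the base of an algebraic versal deformation of $C_0$, choose a smooth surface $U$ through the base point $0$ such that
$$T_0U\xrightarrow{\ \mathrm{KS}\ }H^1(C_0,T_{C_0})\xrightarrow{\ (q_1,q_2)\ }\mathbb C^2 \tag{6.1}$$
is an isomorphism. Here $\mathrm{KS}$ is the Kodaira–Spencer map.

Let $\mathcal C\to U$ be the family. After an étale base change, $N_0$ extends to a line bundle $N$ on $\mathcal C$ with $N^5\simeq\mathcal O_{\mathcal C}$. Let $\widetilde{\mathcal C}\to\mathcal C$ be the associated étale cyclic cover.

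For $j=1,2$, let $\mathbb V_j$ be the eigenspace of $H^1(\widetilde{\mathcal C}_u,\mathbb C)$ whose $(1,0)$-part is
$$L_j=H^0(\mathcal C_u,\omega\otimes N^j).$$
Its $(0,1)$-part is $H^1(\mathcal C_u,N^j)=H^0(\mathcal C_u,\omega\otimes N^{-j})^*$. So $\mathbb V_j$ has rank two. The derivative of the line $L_j\subset\mathbb V_j$ is cup product with the Kodaira–Spencer class. Under Serre duality, it is
$$v\longmapsto\langle\mathrm{KS}(v),q_j\rangle. \tag{6.2}$$

### Step 2. The period map

Put $\mathbb K=\mathbb Q(\zeta_5)$ and $\mathbb K_0=\mathbb Q(\sqrt5)$. The non-invariant part of $H^1(\widetilde C_0,\mathbb Q)\simeq H_1(\widetilde C_0,\mathbb Q)$ is a two-dimensional $\mathbb K$-vector space. It carries the skew-Hermitian equivariant intersection form $\psi$.

The group $Sp_4(\mathbb Z)$ acts transitively on the nonzero elements of $H^1(C_0,\mathbb Z/5)$. So we can split $C_0$ topologically into two handles such that the cover is trivial over one of them. Lifting the two standard cycles of that handle to one sheet gives a $\mathbb K$-basis in which
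$$\psi=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
In this basis, $SU(\psi)=SL_2(\mathbb K_0)$.

The monodromy preserves $\psi$ and a lattice. Its determinants are algebraic integers of absolute value one in every embedding, hence roots of unity in $\mathbb K$. After a finite étale base change, the monodromy therefore lies in a neat congruence subgroup $\Gamma\subset SL_2(\mathcal O_{\mathbb K_0})$.

The local systems $\mathbb V_1$ and $\mathbb V_2$ are then given by the two real embeddings of $\mathbb K_0$. The line $L_j$ is definite for the Hermitian form, so it is spanned by $(z_j,1)$ with $z_j\notin\mathbb R$. After rescaling one basis vector by an element of $\mathbb K_0$ with suitable signs, and passing to a further finite cover, both $z_j$ lie in the upper half-plane $\mathfrak H$. The squared Hodge norm of $(z_j,1)$ is a constant multiple of $\operatorname{Im}z_j$.

We obtain a holomorphic map
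$$\pi=(z_1,z_2)\colon U\to\Gamma\backslash\mathfrak H^2 .$$
It is algebraic by Borel's theorem [Bo], and dominant by (6.1) and (6.2). The Hermitian bundle $L_j$ is the pull-back of the bundle $\lambda_j$ spanned by $(z_j,1)$.

Let $\bar Z$ be a smooth projective toroidal compactification of $\Gamma\backslash\mathfrak H^2$ with snc boundary. The boundary is nonempty. In the standard charts at a cusp, the frame $(z_j,1)$ defines an extension of $\lambda_j$ to $\bar Z$. It satisfies (2.2), since $\operatorname{Im}z_j$ is a positive linear combination of the functions $-\log|u_k|$, where the $u_k$ are the toric coordinates.

Sections of $\lambda_1^{k_1}\otimes\lambda_2^{k_2}$ are Hilbert modular forms of weight $(k_1,k_2)$. Their restrictions to the boundary are their constant Fourier coefficients. We use two classical facts [Fr, Chapter I, §4]:

- a form of weight $(k_1,k_2)$ with $k_1\ne k_2$ is a cusp form;
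- a form of weight $(k,0)$ with $k>0$ is zero.

They imply that
$$\kappa(\lambda_1)=-\infty,\qquad\text{and}\qquad\lambda_1^2\otimes\lambda_2\ \text{ is not semi-ample}. \tag{6.3}$$

### Step 3. The fibrations

Shrink $U$ so that $L_1$ and $L_2$ have algebraic generators $s_1$ and $s_2$. Let $\mathcal D_j\subset\mathcal C$ be the zero divisor of $s_j$. We may assume that its support is étale over $U$. Since $N^5\simeq\mathcal O$, each $s_j^5$ is a section of $\omega_{\mathcal C/U}^{\otimes5}$. Consider the two cases

1. $X^\circ=\mathcal C$ and $\Omega=s_1^5$;
2. $X^\circ=\mathcal C\times_U\mathcal C\times_U\mathcal C$ and $\Omega=s_1^5\boxtimes s_1^5\boxtimes s_2^5$.

Extend $X^\circ\to U$ to a morphism $f\colon X\to Y$ of smooth projective varieties. Regard $\Omega$ as a rational section of $\omega_{X/Y}^{\otimes5}$, and arrange that its divisor has snc support. Put
$$B=-\tfrac15\operatorname{div}\Omega .$$
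Then $K_X+B\sim_{\mathbb Q}f^*K_Y$.

On a general fibre, $-B$ is $D_1$ in case (1), and $\mathrm{pr}_1^*D_1+\mathrm{pr}_2^*D_1+\mathrm{pr}_3^*D_2$ in case (2). Since $h^0(\mathcal O(D_j))=1$, the Künneth formula gives
$$\operatorname{rank}f_*\mathcal O_X(\lceil-B^{<1}\rceil)=1 .$$
So $f$ is a basic slc-trivial fibration. It has $b=5$, and $\Omega$ satisfies (4.1).

Make a generically finite base change so that $\mathbf M$ descends to $Y$, conditions (P1)–(P3) hold, and $\pi$ extends to a morphism $Y\to\bar Z$. Apply Proposition 4.1 with $S=X$. Up to a constant, $I$ equals $\|s_1\|^2$ in case (1), and $\|s_1\|^4\|s_2\|^2$ in case (2).

Thus, on a dense open set, $\mathcal O_Y(M_Y)$ is isometric to $\pi^*\lambda_1$ in case (1), and to $\pi^*(\lambda_1^2\otimes\lambda_2)$ in case (2). Estimate (2.2) is preserved by pull-backs and tensor products. The uniqueness in (H2) therefore gives, on all of $Y$,
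$$\mathcal O_Y(M_Y)\simeq\pi^*\lambda_1\quad\text{in case (1)},\qquad\mathcal O_Y(M_Y)\simeq\pi^*(\lambda_1^2\otimes\lambda_2)\quad\text{in case (2)}.$$

The curvature of $\lambda_j$ is a positive multiple of the Poincaré form in $z_j$, and $\pi$ is generically finite and surjective. By (H3), $\nu(M_Y)=1$ in case (1), and $\nu(M_Y)=2$ in case (2).

In case (1), $\kappa(M_Y)=-\infty$ by (6.3). Theorem A(1) then shows that $M_Y$ is not numerically equivalent to an effective $\mathbb Q$-divisor. In case (2), $M_Y$ is nef and big, and it is not semi-ample by (6.3). Since $\mathbf M$ descends to $Y$, it is not b-semi-ample in either case. ∎
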